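\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\dd{{\rm d}}
\def\zb{\bar z}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Yh}{\widehat Y}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\fh}{\hat f}
\newcommand{\ddt}{\frac{\dd}{\dd t}\Big|_{0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Adjoint Willmore Surfaces and the Energy of a Surface Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two surfaces in the $n$-sphere define a map into the space of point
pairs. Completing a square shows that the energy of this map is minus
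the Willmore functional of either surface, up to a boundary term and a
square which vanishes when the other surface lies on its mean curvature
spheres. As an application we obtain short proofs of Ma's duality
theorem for adjoint Willmore surfaces and of his characterization of
them by conformal harmonic maps. Neither the Willmore equation nor the
Gauss--Codazzi equations are used.
\end{abstract}

\section{Introduction}

Willmore surfaces tend to come in pairs. In $\S^3$ this is the duality
theorem of Bryant \cite{Bryant}. In higher codimension a dual surface
exists only for a special class, as Ejiri found \cite{Ejiri}, but in
$\S^4$ the 2-step B\"acklund transforms of \cite{quater} can take its
place. The construction which covers all these cases is the
\emph{adjoint transform} of Ma \cite{Ma}. He proved that an adjoint
transform $\fh$ of a Willmore surface $f$ is again Willmore and has $f$
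as an adjoint transform. His final theorem says that two conformal
immersions are adjoint Willmore surfaces exactly when the map
$H=(f,\fh)$ into the space of point pairs is conformal and harmonic.

Harmonic maps of this kind had been attached to Willmore surfaces
earlier by H\'elein \cite{Helein} in $\S^3$ and by Xia and Shen
\cite{XS} in $\S^n$. Adjoint pairs have since been applied to the
Bj\"orling problem \cite{BW} and to Willmore 2-spheres
\cite{Wang,MWW,MPW}, where Ma's theorems are quoted in his notation.
The proofs in \cite{Ma} rest on the M\"obius moving frame of
\cite{BPP}, its integrability conditions, and the fourth order Willmore
equation, which is taken from the literature. This equation is verified
for $\fh$ by differentiating the frame of $\fh$, and the harmonicity of
$H$ is a further computation.

Here we compare the two functionals and never compute their
Euler--Lagrange equations. The energy $E$ of $H$ and the Willmore
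functional $W$ satisfy
\[
E(f,\fh)=\int|\xi|^2\,\dd A-W(f)+\text{boundary term},
\]
where $\xi$ vanishes iff $\fh$ lies on the mean curvature sphere of
$f$. Varying $\fh$ detects whether $\xi=0$. When $\xi=0$ and $H$ is
conformal, varying $f$ detects whether $f$ is Willmore. Both theorems
then follow from the observation that \emph{$E$ is symmetric in $f$ and
$\fh$}.

Two remarks should be made on the origin of these ingredients. First,
for the canonical lift the identity above is implicit in Ma's formulae
for his invariant $\rho$ and for $E$ \cite[\S3.1, \S4.4]{Ma}, and he
varies $\fh$ to conclude that $\xi=0$. His reflection argument for the
co-touching condition is also repeated below. Next, the fact that a
conformal map allows one to ignore the variation of the conformal
structure is familiar from the conformal Gauss map; see
\cite[\S4]{BH} and \cite[\S4.4]{Quintino}. What we add is a derivation
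of the identity without frames and its use for variations of $f$
itself. This step replaces all the computations mentioned above, and we
have not found it in the literature.

Section~\ref{sec-surface} fixes notation. The energy of a pair is
studied in Section~\ref{sec-pair}, and the two theorems are deduced in
Section~\ref{sec-adjoint}. The Appendix translates to the invariants of
\cite{Ma} and checks the relations between them which accompany the
duality theorem.

\section{Surfaces in the light-cone model}
\label{sec-surface}

\subsection{The mean curvature sphere}

Let $\mathcal L$ be the forward light cone of the Minkowski space
$\R^{n+1,1}$, $n\ge3$. We identify $x\in\S^n$ with the ray through
$(1,x)\in\mathcal L$. The inner product $\<\,,\>$ is extended complex
bilinearly, and all maps are smooth. Throughout, $M$ is a Riemann
surface with local coordinate $z=u+{\rm i}v$. A map $F$ on $M$ is
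\emph{conformal} if $\<F_z,F_z\>=0$; it need not be immersed.

Let $f:M\to\S^n$ be an immersion, conformal or not, and
$Y:M\to\mathcal L$ a lift. Write $\Delta$ for the Laplacian of the
induced metric $g=\<\dd Y,\dd Y\>$. Then
\[
\<Y,\dd Y\>=0,\qquad \<Y,\Delta Y\>=-2,\qquad \<\dd Y,\Delta Y\>=0 .
\]
The first two relations come from differentiating $\<Y,Y\>=0$, and the
third holds for any isometric immersion. Hence
\[
V={\rm Span}\{Y,Y_u,Y_v,\Delta Y\}
\]
is Lorentzian of rank $4$, its complement $V^\perp$ is space-like, and
there is an orthogonal splitting
\begin{equation}\label{eq-split}
Y^\perp=\R Y\oplus\dd Y(TM)\oplus V^\perp .
\end{equation}
The bundle $V$ does not depend on the lift. The null rays in $V_p$ form
the \emph{mean curvature sphere} of $f$ at $p$. It is tangent to $f$ at
$f(p)$, and we orient it compatibly with $f$ there.

\subsection{The Willmore functional}

Every variation below is supported in the interior of a compact domain
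$\Omega\subset M$ with smooth boundary, and integrals are taken over
$\Omega$.

Let $\vec h$ be the mean curvature vector of $f$ in $\S^n$. The lift
$Y=(1,f)$ has $\Delta Y=(0,2\vec h-2f)$, so for this lift the
\emph{Willmore functional} is
\begin{equation}\label{eq-W}
W(f):=\int\big(1+|\vec h|^2\big)\,\dd A
=\frac14\int\<\Delta Y,\Delta Y\>\,\dd A .
\end{equation}

\begin{definition}
An immersion $f$ is a \emph{Willmore surface} if it is critical for $W$
under all variations, whether or not they preserve the induced
conformal structure.\footnote{The functional in \cite{Ma} is
$\frac14\int(1+|\vec h|^2-K)\,\dd A$. By the Gauss--Bonnet theorem it
has the same critical points.}
\end{definition}

\section{Pairs of surfaces}
\label{sec-pair}

\subsection{The energy of a pair}

By a \emph{pair} we mean two maps $f,\fh:M\to\S^n$ with
$f(p)\neq\fh(p)$ for all $p$. Choose lifts with $\<Y,\Yh\>=-1$ and put
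\[
H=Y\wedge\Yh:M\to G_{1,1}(\R^{n+1,1})\subset\wedge^2\R^{n+1,1}.
\]
This is independent of the choice. The target is the Grassmannian of
oriented Lorentzian 2-planes, or equivalently the space of ordered
pairs of distinct points of $\S^n$. Its semi-Riemannian metric is
induced by $\<a\wedge b,c\wedge d\>=\<a,c\>\<b,d\>-\<a,d\>\<b,c\>$.
From $\dd H=\dd Y\wedge\Yh+Y\wedge\dd\Yh$ and
$\<Y,\dd\Yh\>=-\<\dd Y,\Yh\>$ we get the equality of quadratic forms
\begin{equation}\label{eq-metric}
\tfrac12\<\dd H,\dd H\>=\<\dd Y,\dd\Yh\>-\<\dd Y,\Yh\>^2 .
\end{equation}

The \emph{energy} of the pair with respect to a metric $g$ on $M$ is
\[
E(f,\fh;g)=\frac12\int\tr_g\<\dd H,\dd H\>\,\dd A_g .
\]
It depends only on the conformal class of $g$, and we omit $g$ when
this is the class of $M$. The map $H$ is \emph{harmonic} if it is
critical for $E(f,\fh)$. The first variation is linear in the variation
field, so this means that $E$ is \emph{stationary in $f$} (with $\fh$
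fixed) and \emph{stationary in $\fh$} (with $f$ fixed). Exchanging $f$
and $\fh$ replaces $H$ by $-H$, which affects neither the energy nor
conformality.

Now let $f$ be an immersion and $g=\<\dd Y,\dd Y\>$. The vector
$\Yh-\frac12\Delta Y$ is orthogonal to $Y$, so by \eqref{eq-split}
\begin{equation}\label{eq-yhat}
\Yh-\tfrac12\Delta Y=\lambda Y+\dd Y(T)+\xi,\qquad \xi\in V^\perp .
\end{equation}
Here $T$ is the vector field dual to the 1-form $\<\dd Y,\Yh\>$, and
$\xi$ is the $V^\perp$-component of $\Yh$. Thus $\fh$ lies on the mean
curvature sphere of $f$ iff $\xi=0$.

\begin{lemma}\label{lem-energy}
$\frac12\tr_g\<\dd H,\dd H\>
=\dv T+|\xi|^2-\frac14\<\Delta Y,\Delta Y\>$.
\end{lemma}

\begin{proof}
Since $\dv T=\<\Delta Y,\Yh\>+\tr_g\<\dd Y,\dd\Yh\>$, formula
\eqref{eq-metric} shows that the left side equals
$\dv T-\<\Delta Y,\Yh\>-|T|^2$. Squaring \eqref{eq-yhat} gives
\begin{equation}\label{eq-square}
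\tfrac14\<\Delta Y,\Delta Y\>-\<\Delta Y,\Yh\>=|T|^2+|\xi|^2,
\end{equation}
and the lemma follows.
\end{proof}

Take $Y=(1,f)$, write $g_f$ for its metric, and integrate. By
\eqref{eq-W},
\begin{equation}\label{eq-main}
E(f,\fh;g_f)=\int|\xi|^2\,\dd A-W(f)+\int\dv T\,\dd A .
\end{equation}
The last term is an integral over $\partial\Omega$, so no variation of
$f$ or $\fh$ changes it.

\begin{proposition}\label{prop-key}
Let $f,\fh$ be a pair in which $f$ is a conformal immersion.
\begin{enumerate}
\item[(a)] $E$ is stationary in $\fh$ iff $\fh$ lies on the mean
curvature sphere of $f$.
\item[(b)] Suppose that $\fh$ lies on that sphere and $H$ is conformal.
Then $E$ is stationary in $f$ iff $f$ is Willmore.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $g_f$ belongs to the conformal class of $M$. A dot denotes
the derivative at $t=0$.

(a) When only $\fh$ varies, \eqref{eq-main} gives
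$\dot E=2\int\<\xi,\dot\xi\>\,\dd A$, which vanishes if $\xi=0$. For
the converse let $\chi$ be any cut-off function. In \eqref{eq-yhat}
replace $\xi$ by $(1+t\chi)\xi$ and add
$(t\chi+\frac12t^2\chi^2)|\xi|^2$ to $\lambda$, so that $\Yh$ stays
null. This variation has $\dot E=2\int\chi|\xi|^2\,\dd A$. Hence
stationarity forces $\xi=0$.

(b) Let $f_t$ be a variation of $f$, keep $\fh$ fixed, and put
$g_t=g_{f_t}$. Since $\xi_0=0$, we have
$\int|\xi_t|^2\,\dd A_t=O(t^2)$. So \eqref{eq-main} and the chain rule
give
\[
-\ddt W(f_t)=\ddt E(f_t,\fh;g_0)+\ddt E(f,\fh;g_t).
\]
It remains to see that the last term is zero. As $H$ is conformal,
$\<\dd H,\dd H\>=c\,(\dd u^2+\dd v^2)$ for a real function $c$. The
integrand of $E(f,\fh;g_t)$ is therefore
$\frac c2\tr B_t\,\dd u\,\dd v$, where
$B_t=\sqrt{\det g_t}\;g_t^{-1}$. From $B_0=I$ and $\det B_t=1$ we
obtain $\tr\dot B=0$.
\end{proof}

\subsection{Co-touch}

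Let $S$ be an oriented 2-sphere through $\fh(p)$, and let $(a_1,a_2)$
be a positive orthonormal basis of its tangent plane at that point.
Following \cite{Ma}, a conformal map $\fh$ \emph{co-touches} $S$ at $p$
if
\[
\<a_1+{\rm i}a_2,\fh_z(p)\>=0 .
\]
The condition is empty where $\dd\fh=0$. The next lemma and its proof
come from \cite[\S3.2]{Ma}.

\begin{lemma}\label{lem-cotouch}
Let $f,\fh$ be a pair of conformal maps, with $f$ immersed and $\fh$ on
the mean curvature sphere of $f$. Then $\fh$ co-touches this sphere iff
$H$ is conformal.
\end{lemma}

\begin{proof}
The vector $P=Y_z+\<Y_z,\Yh\>Y$ lies in the complexification of $V$ and
is orthogonal to $Y$ and $\Yh$. By \eqref{eq-metric},
\[
\<H_z,H_z\>=2\<P,\Yh_z\>.
\]
Identify the tangent space of $\S^n$ at a null ray $[X]$ with
$X^\perp/\R X$. At $f(p)$ the vector $P$ represents $f_z$ up to scale,
so it is a multiple of $a_1-{\rm i}a_2$ for a positive orthonormal
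basis of the sphere. The reflection along the space-like vector
$Y-\Yh\in V$ exchanges $Y$ with $\Yh$ and fixes $P$. On the sphere it
is the inversion in a circle, which reverses orientation. At $\fh(p)$,
therefore, $P$ is a non-zero multiple of $a_1+{\rm i}a_2$ for a
positive orthonormal basis. So co-touching means $\<P,\Yh_z\>=0$.
\end{proof}

\section{Adjoint Willmore surfaces}
\label{sec-adjoint}

\subsection{Definition and duality theorem}

\begin{definition}[\cite{Ma}]\label{def-adjoint}
Let $f,\fh$ be a pair in which $f$ is a conformal Willmore immersion.
We call $\fh$ an \emph{adjoint transform} of $f$ if it is conformal,
lies on the mean curvature sphere of $f$ at each point, and co-touches
that sphere. It may be branched or constant.
\end{definition}

Let $\fh$ be an adjoint transform of $f$. By Lemma~\ref{lem-cotouch},
$H$ is conformal. Parts (a) and (b) of Proposition~\ref{prop-key} then
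show that $E$ is stationary both in $\fh$ and in $f$.

Now restrict to the open set where $\fh$ is immersed, and apply the
same results with $f$ and $\fh$ exchanged. Since $E$ is stationary in
$f$, part (a) puts $f$ on the mean curvature sphere of $\fh$. Since $E$
is stationary in $\fh$, part (b) shows that $\fh$ is Willmore. Since
$H$ is conformal, $f$ co-touches the mean curvature sphere of $\fh$ by
Lemma~\ref{lem-cotouch}. We have proved Ma's duality theorem.

\begin{theorem}\label{thm-duality}
Let $\fh$ be an adjoint transform of a Willmore surface $f$ in $\S^n$.
Wherever $\fh$ is immersed, it is a Willmore surface and $f$ is an
adjoint transform of it.
\end{theorem}

In \cite{Ma} this statement is supplemented by relations between the
invariants of the two surfaces. They are proved in
Proposition~\ref{prop-invariants}.

\subsection{The harmonic map characterization}

\begin{theorem}\label{thm-harmonic}
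Let $f,\fh:M\to\S^n$ be a pair of immersions and $H=Y\wedge\Yh$, where
$\<Y,\Yh\>=-1$. The following are equivalent.\footnote{As in the proof
in \cite{Ma}, conformality always refers to the complex structure of
$M$.}
\begin{enumerate}
\item[(i)] $f$ and $\fh$ are Willmore, and each is an adjoint transform
of the other.
\item[(ii)] $f$, $\fh$ and $H$ are conformal, and each of $f,\fh$ lies
on the mean curvature sphere of the other.
\item[(iii)] $f$, $\fh$ and $H$ are conformal, and $H$ is harmonic.
\end{enumerate}
\end{theorem}

\begin{proof}
Definition~\ref{def-adjoint} and Lemma~\ref{lem-cotouch} give
(i)$\Rightarrow$(ii). Proposition~\ref{prop-key}(a), applied to
$(f,\fh)$ and to $(\fh,f)$, gives (ii)$\Leftrightarrow$(iii). Finally
suppose that (ii) and (iii) hold. Proposition~\ref{prop-key}(b),
applied in both orders, shows that $f$ and $\fh$ are Willmore. By
Lemma~\ref{lem-cotouch} each co-touches the mean curvature sphere of
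the other. This is (i).
\end{proof}

\begin{remark}
Proposition~\ref{prop-key} does not require $\fh$ to be conformal or
immersed. Thus, whenever $\fh$ lies on the mean curvature sphere of a
conformal immersion $f$ and $H$ is conformal, $f$ is Willmore iff $H$
is harmonic. In view of \eqref{eq-riccati} below, this includes the
harmonic maps which H\'elein \cite{Helein} and Xia and Shen \cite{XS}
obtain from a Riccati equation.
\end{remark}

\begin{remark}
Burstall observed (see \cite[\S4.4]{Ma}) that the conditions in (iii)
have order at most two and yet imply an equation of order four. Formula
\eqref{eq-main} explains this: $-W$ is what remains of the first order
functional $E$ when $\fh$ is eliminated by minimization.
\end{remark}

\renewcommand{\thetheorem}{A-\arabic{theorem}}
\setcounter{theorem}{0}
\section*{Appendix}

Nothing here is needed for the proofs of Theorems~\ref{thm-duality} and
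\ref{thm-harmonic}. Let $f$ be a conformal immersion and $Y$ its
\emph{canonical lift}, for which $g=|\dd z|^2$. Then $Y_{zz}$ is
orthogonal to $Y,Y_z,Y_{\zb}$, so
\[
Y_{zz}=-\tfrac s2Y+\kappa,\qquad\kappa\perp V .
\]
This defines the Schwarzian $s$ and the Hopf differential $\kappa$ of
\cite{BPP}. For $\fh$ on the mean curvature sphere of $f$, the
invariants used in \cite{Ma} are
\[
\mu=2\<\Yh,Y_z\>,\qquad \rho=\bar\mu_z-2\<\kappa,\bar\kappa\>.
\]
We have $\mu_z=2\<\Yh_z,Y_z\>+s$, so \eqref{eq-metric} gives
\begin{equation}\label{eq-riccati}
\<H_z,H_z\>=\mu_z-\tfrac12\mu^2-s .
\end{equation}
The right side is Ma's $\theta$. Hence co-touching agrees with his
Riccati equation $\theta=0$.

\begin{proposition}\label{prop-invariants}
Let $f,\fh$ be adjoint Willmore immersions with canonical lifts
$Y,\Yt$, and define $\sigma$ by $\<Y,\Yt\>=-1/\sigma$. Let
$\tilde\mu,\tilde\rho$ be the invariants of the reversed pair
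$(\fh,f)$. Then
\[
\mu+\tilde\mu=\frac{2\sigma_z}{\sigma},\qquad\tilde\rho=\bar\rho .
\]
\end{proposition}

\begin{proof}
Since $\Yh=\sigma\Yt$, we have $\mu=2\sigma\<\Yt,Y_z\>$ and likewise
$\tilde\mu=2\sigma\<Y,\Yt_z\>$. Their sum is
$2\sigma(-1/\sigma)_z=2\sigma_z/\sigma$.

Differentiating $\<Y_{z\zb},Y_{\zb}\>=0$ by $z$ and
$\<Y_{zz},Y_{\zb}\>=0$ by $\zb$ shows that
$\<Y_{z\zb},Y_{z\zb}\>=\<Y_{zz},Y_{\zb\zb}\>=\<\kappa,\bar\kappa\>$.
With $\Delta Y=4Y_{z\zb}$, $|T|=|\mu|$ and $\xi=0$, equation
\eqref{eq-square} becomes
$\<Y_{z\zb},\Yh\>=\<\kappa,\bar\kappa\>-\frac14|\mu|^2$. Using this and
the first relation, we find
\[
\rho=2\<\Yh_z,Y_{\zb}\>-\tfrac12|\mu|^2
=2\sigma\<\Yt_z,Y_{\zb}\>+\tfrac12\tilde\mu\bar\mu .
\]
Exchanging the two surfaces conjugates the last expression.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} D.~Brander, P.~Wang,
\emph{On the Bj\"orling problem for Willmore surfaces},
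J. Differential Geom. \textbf{108} (2018), 411--457.

\bibitem{Bryant} R.~Bryant,
\emph{A duality theorem for Willmore surfaces},
J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem{quater} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit,
U.~Pinkall, \emph{Conformal Geometry of Surfaces in $S^4$ and
Quaternions}, Lecture Notes in Math. 1772, Springer, 2002.

\bibitem{BH} F.~Burstall, U.~Hertrich-Jeromin,
\emph{Harmonic maps in unfashionable geometries},
Manuscripta Math. \textbf{108} (2002), 171--189.

\bibitem{BPP} F.~Burstall, F.~Pedit, U.~Pinkall,
\emph{Schwarzian derivatives and flows of surfaces},
Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{Ejiri} N.~Ejiri,
\emph{Willmore surfaces with a duality in $S^N(1)$},
Proc. London Math. Soc. (3) \textbf{57} (1988), 383--416.

\bibitem{Helein} F.~H\'elein,
\emph{Willmore immersions and loop groups},
J. Differential Geom. \textbf{50} (1998), 331--385.

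\bibitem{Ma} X.~Ma,
\emph{Adjoint transform of Willmore surfaces in $n$-sphere},
arXiv:math/0508139.

\bibitem{MPW} X.~Ma, F.~Pedit, P.~Wang,
\emph{Classification of Willmore $2$-spheres in $S^n$},
arXiv:2512.00540.

\bibitem{MWW} X.~Ma, C.~Wang, P.~Wang,
\emph{Classification of Willmore 2-spheres in the 5-dimensional
sphere}, arXiv:1409.2427.

\bibitem{Quintino} \'A.~C.~Quintino,
\emph{Constrained Willmore Surfaces: Symmetries of a M\"obius Invariant
Integrable System}, arXiv:0912.5402.

\bibitem{Wang} P.~Wang,
\emph{Construction of Willmore two-spheres via harmonic maps into
$SO^+(1,n+3)/(SO^+(1,1)\times SO(n+2))$}, arXiv:1604.02674.

\bibitem{XS} Q.~Xia, Y.~Shen,
\emph{Weierstrass type representation of Willmore surfaces in $S^n$},
Acta Math. Sin. (Engl. Ser.) \textbf{20} (2004), 1029--1046.

\end{thebibliography}

\end{document}
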